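\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Br}{\mathrm{Br}\,}
\newcommand{\Brun}{\mathrm{Br}_{\mathrm{un}}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}

\title{Admissibility of solvable groups over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the finite solvable groups that are admissible over a given number field $k$, i.e.~that occur as Galois groups of maximal subfields of central division $k$-algebras. The answer is given one prime at a time. It consists of Schacher's local conditions together with an explicit reciprocity relation, which only concerns the primes $p$ such that $k$ contains the $p$-th roots of unity. We show that this relation can always be satisfied when $k$ is Galois over $\Q$, and that for every prime $p$ it rules out a $p$-group over a suitable field $k$. We also obtain number fields of different degrees with the same admissible solvable groups.

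{\bf MSC classes:} 12F12, 16K20, 11R32, 14F22.
\end{abstract}

\section{Introduction}
A finite group $G$ is \emph{admissible} over a field $k$ if some central division $k$-algebra has a maximal subfield that is Galois over $k$ with group $G$. When $k$ is a number field, Schacher \cite{Schacher} showed that admissibility is an inverse Galois problem with local conditions: one needs a $G$-extension of $k$ in which, for each prime $p$, at least two places have a decomposition group containing a Sylow $p$-subgroup of $G$. A group for which these conditions can be met locally is called \emph{preadmissible}. If one of the two places does not divide $p$ (the tame case), then the Sylow subgroup is metacyclic. If both divide $p$ (the wild case), then it can be any $p$-group, provided that the local degrees are large enough.\\

Our subject here is the admissibility of solvable groups. Over $\Q$ there is no wild case, and Sonn \cite{Sonn83} proved that a solvable group is admissible if and only if its Sylow subgroups are metacyclic. Over a general number field, the tame case was settled by Liedahl \cite{Liedahl} for $p$-groups and by Neftin \cite{NeftinTame} for solvable groups. In the wild case, preadmissible groups are admissible if they have a generic extension \cite{Saltman82}, or if their order is prime to the number of roots of unity in $k$ \cite{Neukirch}; the latter hypothesis excludes all groups of even order. Abelian groups were treated by Neftin in \cite{NeftinAb}, where he used Wang's counterexample to produce an abelian $2$-group that is preadmissible but not admissible. To our knowledge, the answer was not known for general $2$-groups, even over a quadratic field in which $2$ splits.

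By the work of Harpaz and Wittenberg \cite{HW} for supersolvable groups and of Demeio \cite{Demeio} for solvable groups, the only obstruction to prescribing finitely many completions of a $G$-extension is the Brauer--Manin obstruction. Lucchini Arteche \cite{LA} proved that this obstruction does not involve the places prime to the order of $G$. However, the wild case takes place at the remaining places, and there the obstruction can be nontrivial even for groups of odd order \cite{DLAN}. We compute its effect on Schacher's conditions and obtain the following results:
\begin{itemize}\setlength{\itemsep}{0em}
\item a necessary and sufficient condition for a solvable group to be admissible over an arbitrary number field, in which distinct primes do not interact (Theorem \ref{thm main});
\item over a Galois extension of $\Q$, a solvable group is admissible if and only if it is preadmissible (Theorem \ref{thm galois});
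\item for every prime $p$, some $p$-group is preadmissible but not admissible over a suitable number field (Theorem \ref{thm example});
\item there are number fields of degrees $9$ and $27$ with the same admissible solvable groups (Theorem \ref{thm degree}).
\end{itemize}
Solvability is only used in order to quote \cite{Demeio}, which is a preprint; for supersolvable groups, and in particular for nilpotent groups, the published paper \cite{HW} suffices. For arbitrary finite groups our condition is still necessary, but we prove its sufficiency only under Colliot-Th\'el\`ene's conjecture on the Brauer--Manin obstruction.\\

The text is organized in the following way. Section \ref{sec prelim} recalls Schacher's criterion and the tame case, and contains a lemma on roots of unity. In section \ref{sec brauer} we describe the relevant Brauer classes in terms of central extensions of $G$. The criterion is proved in section \ref{sec main}, along with its simpler form for Galois fields. The last two results are proved in section \ref{sec app}.

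\section{Notations and preliminaries}\label{sec prelim}
The letter $k$ always stands for a number field, $G$ for a finite group and $p$ for a prime number. A \emph{$p$-element} is an element of order a power of $p$. We write $\Gamma_F$ for the absolute Galois group of a field $F$, and all homomorphisms are continuous. For a place $v$ of $k$, a \emph{local homomorphism at $v$} is a homomorphism $\Gamma_{k_v}\to G$, and $\inv_v:\Br k_v\to\Q/\Z$ is the local invariant. If $v$ is finite, $q_v$ is the order of its residue field. The notation $v\nmid p$ allows $v$ to be archimedean.

Let $F$ be a non archimedean local field whose residue field has order $q$ prime to $p$. The maximal pro-$p$ quotient of $\Gamma_F$ has the pro-$p$ presentation
\begin{equation}\label{eq tame}
\Pi_F=\langle\sigma,\tau\mid \sigma\tau\sigma^{-1}=\tau^q\rangle,
\end{equation}
where $\tau$ generates the inertia subgroup and $\sigma$ lifts the Frobenius, cf.~\cite[7.5.3]{NSW}.

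\subsection{Roots of unity}
Let $\mu_{p^\infty}\subset\bar k^*$ be the group of roots of unity of $p$-power order. We put
\[M_p:=\mu_{p^\infty}\cap k^*,\qquad \Delta_p:=\Gal(k(\mu_{p^\infty})/k)\subset\Z_p^*.\]
For a finite place $v\nmid p$ we have $q_v\in\Delta_p$. Conversely, given $t\in\Delta_p$ and a power $N$ of $p$, Chebotarev's theorem provides infinitely many places with $q_v\equiv t\bmod N$.

The prime $2$ requires some more notation. Put $\eta_j:=\zeta_{2^j}+\zeta_{2^j}^{-1}$, where the $\zeta_{2^j}$ are compatible primitive roots of unity. Let $s\geq 2$ be the largest integer such that $\eta_s\in k$, and set
\[\xi:=2+\eta_s=\eta_{s+1}^2=(1+\zeta_{2^s})(1+\zeta_{2^s}^{-1})\in k^*.\]
This number is totally positive and is a unit at every odd place. We define $\varepsilon:\Delta_2\to\{\pm1\}$ by $t(\eta_{s+1})=\varepsilon(t)\eta_{s+1}$. For odd $p$, we let $\varepsilon$ be the trivial character of $\Delta_p$. The following lemma is a form of the computation behind the Grunwald--Wang theorem, cf.~\cite[\S IX.1]{NSW}.

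\begin{lem}\label{lem radicals}
Let $n>1$ be a power of $p$ and let $a\in k^*$ be an $n$-th power in $k(\mu_{p^\infty})$. Then either $a\in M_p\,k^{*n}$, or $p=2$ and $a\in\xi^{n/2}M_2\,k^{*n}$.
\end{lem}

\begin{proof}
Write $a=c^n$ with $c\in k(\mu_{p^\infty})$. The cocycle $t\mapsto t(c)/c$ has a class in $H^1(\Delta_p,\mu_{p^\infty})$. If this class is zero, then $c\in\mu_{p^\infty}k^*$ and hence $a\in M_p\,k^{*n}$.

If $\Delta_p$ is procyclic with generator $t$, then $t\neq1$ and $H^1(\Delta_p,\mu_{p^\infty})$ embeds into $\mu_{p^\infty}/(\mu_{p^\infty})^{t-1}$, which is trivial. Otherwise $p=2$ and $\Delta_2=\{\pm1\}\times(1+2^s\Z_2)$. The second factor has trivial $H^1$ by the same argument, so that
\[H^1(\Delta_2,\mu_{2^\infty})=H^1(\{\pm1\},\mu_{2^s})=\mu_{2^s}/\mu_{2^s}^2.\]
This group has order $2$ and is generated by the cocycle of $1+\zeta_{2^s}$, which sends $-1$ to $\zeta_{2^s}^{-1}$. As $1+\zeta_{2^s}=\zeta_{2^{s+1}}\eta_{s+1}$, the only remaining possibility is $c\in\eta_{s+1}\,\mu_{2^\infty}k^*$, and then $a\in\xi^{n/2}M_2\,k^{*n}$.
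\end{proof}

\subsection{Schacher's criterion}
We call a homomorphism to $G$ \emph{$p$-full} if its image contains a Sylow $p$-subgroup of $G$.

\begin{thm}[{\cite[\S2]{Schacher}}]\label{thm schacher}
The group $G$ is admissible over $k$ if and only if there is a surjection $\rho:\Gamma_k\to G$ such that, for every prime $p$ dividing $|G|$, the restriction of $\rho$ to $\Gamma_{k_v}$ is $p$-full for at least two places $v$.
\end{thm}

\begin{defi}
We say that $G$ is \emph{preadmissible} over $k$ if, for every prime $p$ dividing $|G|$, at least two places of $k$ admit a $p$-full local homomorphism. We also consider the following condition, which is due to Liedahl \cite{Liedahl}:
\begin{itemize}
\item[$(T_p)$] a Sylow $p$-subgroup of $G$ is generated by elements $x,y$ such that $yxy^{-1}=x^t$ for some $t\in\Delta_p$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem liedahl}
If some place $v\nmid p$ admits a $p$-full local homomorphism, then $(T_p)$ holds. If $(T_p)$ holds, then infinitely many places admit one.
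\end{lem}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup contained in the image of a local homomorphism at $v\nmid p$. If $v$ is archimedean, then $P$ is cyclic and we take $x=1$. If $v$ is finite, then $P$ is a quotient of $\Gamma_F$ for some finite extension $F/k_v$, and \eqref{eq tame} gives $(T_p)$ with $t$ a power of $q_v$. Conversely, under $(T_p)$ the group $P$ is a quotient of $\Pi_{k_v}$ for every finite place $v\nmid p$ with $q_v\equiv t\bmod|P|$.
\end{proof}

Thus $G$ is preadmissible if and only if, for each $p$ dividing $|G|$, either $(T_p)$ holds or two places above $p$ admit a $p$-full local homomorphism. In particular the places used for distinct primes can be taken distinct, so that our definition agrees with the one in \cite{NeftinRel}.

\section{Brauer classes and central extensions}\label{sec brauer}
Embed $G$ in $\SL_n(k)$ for some $n$ and put $X:=\SL_n/G$. For a field extension $F/k$, the fiber of $\SL_n\to X$ over a point of $X(F)$ is a $G$-torsor, and so it defines a conjugacy class of homomorphisms $\rho:\Gamma_F\to G$. Every class is obtained in this way, and the points that give the same class form an orbit of $\SL_n(F)$. These orbits are open if $F$ is a local field.

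The variety $\SL_n$ has only constant invertible functions, its Picard group is trivial and its Brauer group is $\Br k$. The Hochschild--Serre spectral sequence of $\SL_n\to X$ therefore gives
\[\Br X=\Br k\oplus H^2(G,k^*),\]
where $G$ acts trivially on $k^*$, cf.~\cite{CT14} or \cite[\S3]{LA}. By functoriality, the value of $\alpha\in H^2(G,k^*)$ at a point with associated homomorphism $\rho$ is the image $\alpha(\rho)$ of $\alpha$ under
\[\rho^*:H^2(G,k^*)\to H^2(\Gamma_F,\bar F^*)=\Br F.\]
It is zero when $\rho$ is trivial. A character $\chi\in\Hom(G,\Q/\Z)=H^2(G,\Z)$ and an element $a\in k^*$ define a class $\chi\otimes a\in H^2(G,k^*)$, whose value at $\rho$ is the class $(\chi\circ\rho,a)$ of the corresponding cyclic algebra.\\

Let $B_p$ be the finite group of pairs $\beta=(b,\chi)$ with $b\in H^2(G,M_p)$ and $\chi\in\Hom(G,\Z/2\Z)$, where we require $\chi=0$ if $p$ is odd. Such a pair defines the $p$-primary class $b+\chi\otimes\xi\in H^2(G,k^*)$, whose value at $\rho$ we denote by $\beta(\rho)$. It also defines a central extension
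\[1\to M_p\to\tilde G\to G\to 1\]
of class $b$. We write $\tilde g\in\tilde G$ for a lift of $g\in G$.

\begin{defi}\label{defi U}
We denote by $U_p\subset B_p$ the subgroup of pairs $(b,\chi)$ such that
\begin{equation}\label{eq U}
\tilde y\tilde x\tilde y^{-1}=\varepsilon(t)^{\chi(x)}\,\tilde x^{\,t}
\end{equation}
whenever $t\in\Delta_p$ and $x,y\in G$ are $p$-elements with $yxy^{-1}=x^t$.
\end{defi}

The power $\tilde x^{\,t}$ makes sense because $\tilde x$ is a $p$-element, and \eqref{eq U} does not depend on the lifts because $t$ acts trivially on $M_p$. Observe that $U_p=0$ if $k$ does not contain the $p$-th roots of unity.

\begin{lem}\label{lem local}
Let $v\nmid p$ be a finite place and let $F/k_v$ be a finite extension with residue field of order $q$. Let $\rho:\Gamma_F\to G$ be a homomorphism whose image is a $p$-group, and put $x=\rho(\tau)$ and $y=\rho(\sigma)$. Then, for $\beta\in B_p$, we have $\beta(\rho)=0$ if and only if \eqref{eq U} holds for $x$, $y$ and $t=q$.
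\end{lem}

\begin{proof}
We may assume that $w:=|M_p|>1$. Note that $q\equiv1\bmod w$. To a central extension of $\Pi_F$ by $M_p$ we attach the element $\tilde\sigma\tilde\tau\tilde\sigma^{-1}\tilde\tau^{-q}\in M_p$. It is independent of the lifts and, by \eqref{eq tame}, it is trivial if and only if the extension splits. This gives an injective homomorphism $H^2(\Pi_F,M_p)\to M_p$. Inflation identifies its source with $H^2(\Gamma_F,M_p)=(\Br F)[w]$, cf.~\cite[\S VII.5]{NSW}, and this group has order $w$. We obtain an isomorphism
\[\iota:(\Br F)[w]\xrightarrow{\sim}M_p\qquad\text{with}\qquad\iota(\rho^*b)=\tilde y\tilde x\tilde y^{-1}\tilde x^{-q}.\]
This proves the lemma for odd $p$.

Let $p=2$. Since $\xi$ is a unit of $F$, the class $(\chi\circ\rho,\xi)$ is nonzero if and only if $\chi\circ\rho$ is ramified and $\xi$ is not a square in $F$, that is, if and only if $\chi(x)\neq0$ and $\varepsilon(q)=-1$. As $\iota$ sends the element of order $2$ to $-1$, we get $\iota((\chi\circ\rho,\xi))=\varepsilon(q)^{\chi(x)}$, and the lemma follows.
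\end{proof}

\begin{pro}\label{prop away}
Let $\beta\in U_p$. Then $\beta(\rho)=0$ for every local homomorphism $\rho$ at every place $v\nmid p$.
\end{pro}

\begin{proof}
Suppose that $v$ is finite. Let $F/k_v$ correspond to the preimage of a Sylow $p$-subgroup of the image of $\rho$. By Lemma \ref{lem local}, the class $\beta(\rho)$ vanishes over $F$. It is $p$-primary and $[F:k_v]$ is prime to $p$, so it is zero.

If $v$ is archimedean, we only have to consider the case where $v$ is real and $p=2$. Then $-1\in\Delta_2$ and $\varepsilon(-1)=1$. Let $x$ be the image of complex conjugation. Applying \eqref{eq U} with $y=1$ and $t=-1$ we get $\tilde x^2=1$, so that $\rho^*b=0$. Finally, $(\chi\circ\rho,\xi)=0$ because $\xi$ is positive.
\end{proof}

\begin{pro}\label{prop unramified}
Every $p$-primary class $\alpha\in H^2(G,k^*)$ that lies in the unramified Brauer group $\Brun X$ is defined by an element of $U_p$.
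\end{pro}

\begin{rem}
For $t=1$, condition \eqref{eq U} is Bogomolov's condition on commuting pairs \cite{Bogomolov}. Other descriptions of $\Brun X$ over non closed fields are given in \cite{CT14} and \cite{LA}, and one in terms of central extensions is given by Loughran and Santens in \cite{LS}. Proposition \ref{prop away} is a $p$-primary form of the constancy theorems of \cite[\S6]{LA}, whose proof also goes through the presentation of the tame Galois group. We give complete proofs since we need the precise shape of the classes.
\end{rem}

\begin{proof}[Proof of Proposition \ref{prop unramified}]
The class $\alpha$ extends to a proper model, over an open subset of the spectrum of the ring of integers of $k$, of a smooth compactification of $X$. The ring of integers of a local field has trivial Brauer group. Hence there is a finite set $S$ of places such that $\alpha(\rho)=0$ for every local homomorphism $\rho$ at every $v\notin S$.\\

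We first show that $\alpha$ is defined by an element of $B_p$. Write $\Hom(G,\Q_p/\Z_p)$ as a direct sum of cyclic groups, with generators $\chi_i$ of order $n_i>1$. The group $k^*$ is the product of its torsion subgroup and a free abelian group, so we may write
\[\alpha=b+\sum_i\chi_i\otimes a_i,\qquad b\in H^2(G,M_p),\quad a_i\in k^*.\]
Fix $i$ and choose a $p$-element $g\in G$ with $\chi_i(g)=1/n_i$ and $\chi_j(g)=0$ for $j\neq i$. Let $m$ be its order and put $N=m|M_p|$. Consider a finite place $v\notin S$, prime to $p$ and totally split in $k(\mu_N)$, at which $a_i$ is a unit. There is a totally ramified surjection $\rho:\Gamma_{k_v}\to\langle g\rangle$. The restriction of $b$ to the cyclic group $\langle g\rangle$ has the form $\psi\otimes\zeta$, with $\psi$ a character of $\langle g\rangle$ and $\zeta\in M_p$. As $\zeta$ is an $m$-th power in $k_v$, we have $\rho^*b=0$, and hence
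\[0=\alpha(\rho)=(\chi_i\circ\rho,a_i).\]
So the unit $a_i$ is a norm from a totally and tamely ramified extension of degree $n_i$, which means that it is an $n_i$-th power in $k_v$. This holds for almost all places that split totally in $k(\mu_N)$. By Chebotarev's theorem, $a_i$ is an $n_i$-th power in $k(\mu_N)$.

Lemma \ref{lem radicals} now shows that $\chi_i\otimes a_i$ comes from $H^2(G,M_p)$, up to a term $\frac{n_i}{2}\chi_i\otimes\xi$ when $p=2$. Thus $\alpha$ is defined by some $\beta\in B_p$.\\

Let now $x,y,t$ be as in Definition \ref{defi U}, so that $\langle x,y\rangle$ is a $p$-group. Choose a finite place $v\notin S$, prime to $p$, such that $q_v$ is close enough to $t$ in $\Z_p^*$ to ensure that $\tilde x^{\,q_v}=\tilde x^{\,t}$ and $\varepsilon(q_v)=\varepsilon(t)$. By \eqref{eq tame} there is a local homomorphism $\rho$ at $v$ with $\rho(\tau)=x$ and $\rho(\sigma)=y$. Since $\beta(\rho)=0$, Lemma \ref{lem local} gives \eqref{eq U}. Hence $\beta\in U_p$.
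\end{proof}

\section{A general criterion for admissibility}\label{sec main}
We say that $G$ has \emph{property BM} over $k$ if $X(k)$ is dense, for the product topology, in the set of families $(x_v)\in\prod_vX(k_v)$ such that $\sum_v\inv_v\,\alpha(x_v)=0$ for all $\alpha\in\Brun X$. A conjecture of Colliot-Th\'el\`ene \cite{CT03} predicts that every finite group has this property over every number field. We rely on the following result, due to Harpaz and Wittenberg \cite[Th\'eor\`eme B]{HW} for supersolvable groups and to Demeio \cite{Demeio} in general.

\begin{thm}\label{thm BM}
Finite solvable groups have property BM over every number field.
\end{thm}

The wild counterpart of $(T_p)$ is the following condition:
\begin{itemize}
\item[$(W_p)$] there is a family $(\rho_v)_{v\mid p}$ of local homomorphisms, at least two of which are $p$-full, such that
\begin{equation}\label{eq reciprocity}
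\sum_{v\mid p}\inv_v\,\beta(\rho_v)=0\qquad\text{for all }\beta\in U_p.
\end{equation}
\end{itemize}

\begin{thm}\label{thm main}
Let $k$ be a number field and $G$ a finite group.
\begin{enumerate}\setlength{\itemsep}{0em}
\item If $G$ is admissible over $k$, then $(T_p)$ or $(W_p)$ holds for every prime $p$ dividing $|G|$.
\item The converse is true if $G$ is solvable or, more generally, if $G$ has property BM over $k$. The maximal subfield can then be chosen linearly disjoint from any given finite extension of $k$.
\end{enumerate}
\end{thm}

\begin{rem}
The criterion is a finite one: the group $U_p$ is defined by finitely many relations in central extensions of $G$, and there are finitely many local homomorphisms at each place. Relation \eqref{eq reciprocity} is empty unless $k$ contains the $p$-th roots of unity. For a field with a real place, for instance, it only concerns the prime $2$.
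\end{rem}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $\rho:\Gamma_k\to G$ be as in Theorem \ref{thm schacher}, with restrictions $\rho_v$. Let $p$ be a prime divisor of $|G|$ for which $(T_p)$ fails. By Lemma \ref{lem liedahl}, every place at which $\rho_v$ is $p$-full divides $p$. For $\beta\in U_p$, the local invariants of $\beta(\rho)\in\Br k$ add up to zero, and those at the places $v\nmid p$ vanish by Proposition \ref{prop away}. Hence $(\rho_v)_{v\mid p}$ satisfies $(W_p)$. This proves the first assertion.\\

Assume now that $G$ has property BM and that $(T_p)$ or $(W_p)$ holds for every $p$ dividing $|G|$. Let $E/k$ be a finite Galois extension. We choose a local homomorphism $\rho_v$ at every place in the following way.
\begin{itemize}\setlength{\itemsep}{0em}
\item For each $p$ dividing $|G|$ such that $(T_p)$ fails, take at the places above $p$ a family given by $(W_p)$.
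\item For each $p$ dividing $|G|$ such that $(T_p)$ holds, take $p$-full homomorphisms at two finite places prime to $|G|$.
\item For each $g\in G$, take a finite place prime to $|G|$ and totally split in $E$, and the unramified homomorphism that sends its Frobenius to $g$.
\item Take the trivial homomorphism at all other places.
\end{itemize}
By Lemma \ref{lem liedahl}, we can arrange that no place is used twice. Let $S$ be the finite set of places used in the first three items. For every $v$, choose a point $x_v\in X(k_v)$ that gives $\rho_v$.

We claim that $(x_v)$ is orthogonal to $\Brun X$. Constant classes pair trivially by global reciprocity, and $H^2(G,k^*)$ is killed by $|G|$. By Proposition \ref{prop unramified}, it is therefore enough to consider $\beta\in U_p$ with $p$ dividing $|G|$. Proposition \ref{prop away} gives
\[\sum_v\inv_v\,\beta(\rho_v)=\sum_{v\mid p}\inv_v\,\beta(\rho_v).\]
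If $(T_p)$ fails, the right hand side is zero by \eqref{eq reciprocity}. If $(T_p)$ holds, it is zero because $\rho_v$ is trivial for all $v\mid p$. This proves the claim.

By property BM, some point of $X(k)$ lies in the $\SL_n(k_v)$-orbit of $x_v$ for all $v\in S$. It gives a homomorphism $\rho:\Gamma_k\to G$ whose restriction to $\Gamma_{k_v}$ is conjugate to $\rho_v$ for all $v\in S$. By the third item, $\rho(\Gamma_E)$ meets every conjugacy class of $G$, and is therefore equal to $G$. So $\rho$ is surjective and defines a $G$-extension of $k$ that is linearly disjoint from $E$. By the first two items, this extension satisfies Schacher's criterion.
\end{proof}

When $k$ has enough automorphisms, the contribution of one place to \eqref{eq reciprocity} can be cancelled by that of a conjugate place. This leads to the following extension of Sonn's theorem.

\begin{thm}\label{thm galois}
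Let $k$ be a finite Galois extension of $\Q$ and let $G$ be a finite solvable group or, more generally, a group with property BM over $k$. Then $G$ is admissible over $k$ if and only if it is preadmissible over $k$.
\end{thm}

\begin{proof}
Admissible groups are preadmissible by Theorem \ref{thm schacher}. Let $G$ be preadmissible and let $p$ be a prime divisor of $|G|$ for which $(T_p)$ fails. There are then two distinct places $v_1,v_2$ above $p$ and a $p$-full local homomorphism $\rho_1$ at $v_1$. By Theorem \ref{thm main}, it suffices to prove $(W_p)$.

The field $k_0=\Q(M_p)$ has a single place above $p$, so $\Gal(k/k_0)$ acts transitively on the places of $k$ above $p$. Complex conjugation on $k_0$ therefore extends to an automorphism $c$ of $k$ with $c(v_1)=v_2$. This automorphism acts on $M_p$ by inversion. Moreover, $k(\sqrt\xi)=k(\eta_{s+1})$ is Galois over $\Q$, so $c(\xi)\in\xi\,k^{*2}$. Since $\chi\otimes\xi$ is killed by $2$ for $\chi\in\Hom(G,\Z/2\Z)$, the automorphism $c_*$ of $H^2(G,k^*)$ acts by $-1$ on all classes defined by elements of $B_p$.

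Now $c$ induces an isomorphism $k_{v_1}\simeq k_{v_2}$, which transports $\rho_1$ to a local homomorphism $\rho_2$ at $v_2$ with the same image. An isomorphism of local fields preserves local invariants, so
\[\inv_{v_2}\,(c_*\alpha)(\rho_2)=\inv_{v_1}\,\alpha(\rho_1)\qquad\text{for all }\alpha\in H^2(G,k^*).\]
It follows that $\inv_{v_1}\,\beta(\rho_1)+\inv_{v_2}\,\beta(\rho_2)=0$ for all $\beta\in B_p$. Taking the trivial homomorphism at the other places above $p$, we obtain $(W_p)$.
\end{proof}

\begin{rem}
For $p$-groups, the known presentations of the maximal pro-$p$ quotients of local Galois groups \cite[\S VII.5]{NSW} turn Theorem \ref{thm galois} into a statement about generators and relations. Let for instance $k$ be a quadratic field in which $2$ splits, so that $\Delta_2=\Z_2^*$. Then a finite $2$-group is admissible over $k$ if and only if it is metacyclic or is generated by three elements $x,y,z$ such that $x^2y^4[y,z]=1$.
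\end{rem}

\section{Two applications: non admissible groups and fields with the same admissible groups}\label{sec app}
Our first application shows that the Galois hypothesis in Theorem \ref{thm galois} cannot be dropped, even for groups of odd order. The groups are central extensions of elementary abelian groups, as in the counterexamples to Noether's problem of Saltman \cite{Saltman84} and Bogomolov \cite{Bogomolov}. They are unrelated to Wang's counterexample, which needs elements of order $8$. The proof does not use Theorem \ref{thm BM}.

\begin{thm}\label{thm example}
For every prime $p$, there are a number field $k$ and a finite $p$-group $G$, of nilpotency class at most $2$ and exponent dividing $p^2$, such that $G$ is preadmissible but not admissible over $k$.
\end{thm}

The second one concerns the information on $k$ that is carried by its admissible groups. Sonn \cite{Sonn85} proved that they determine the Galois closure of $k$, which raises the question of whether they determine its degree. Neftin \cite{NeftinRel} constructed fields of different degrees with the same preadmissible groups and the same admissible groups of odd order. Using fields of the same kind, we obtain the following.

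\begin{thm}\label{thm degree}
There are number fields $k\subset K$, of degrees $9$ and $27$, such that a finite group having property BM over both fields is admissible over $k$ if and only if it is admissible over $K$.
\end{thm}

\begin{cor}
The degree of a number field is not determined by its admissible solvable groups. If Colliot-Th\'el\`ene's conjecture holds, then it is not determined by its admissible groups either.\qed
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm example}]
Put $m=p$ if $p$ is odd and $m=4$ if $p=2$. Let $F_1$ be the unramified extension of degree $m$ of $\Q_p(\mu_p)$, and let $F_2=\Q_p(\mu_{pm})$, which also has degree $m$ over $\Q_p(\mu_p)$. By weak approximation and Krasner's lemma, there is an extension $k$ of degree $2m$ of $\Q(\mu_p)$ with exactly two places $v_1,v_2$ above $p$, and with $k_{v_i}\simeq F_i$.

Fix a primitive $p$-th root of unity $\zeta\in k$ and use it to identify $\mu_p$ with $\F_p$. We then view $\inv_v$ as a linear form on $H^2(k_v,\F_p)$. The spaces $H^1(F_i,\F_p)$ have dimension $r=m(p-1)+2$, which is $6$ for $p=2$ and is an even number $\geq8$ for odd $p$. The cup product is a nondegenerate skew-symmetric form on each of them. The Bockstein map $\partial:H^1(F_i,\F_p)\to H^2(F_i,\F_p)$ is, up to sign, the cup product with the Kummer class of $\zeta$. As $\zeta$ is a $p$-th power in $F_2$ but not in $F_1$, we have
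\begin{equation}\label{eq bockstein}
\partial\neq0\ \text{ on }H^1(F_1,\F_p),\qquad \partial=0\ \text{ on }H^1(F_2,\F_p).
\end{equation}
For odd $p$ both forms are alternating. For $p=2$ we have $\partial\chi=\chi\cup\chi$, so the second form is alternating, while the first one is not and hence has an orthonormal basis. Put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We can thus choose bases in which the two forms have matrices
\begin{align*}
J_1&=\diag(J,\dots,J), & J_2&=\diag(-J,-J,J,\dots,J) &&\text{if $p$ is odd},\\
J_1&=I_6, & J_2&=\diag(J,J,J) &&\text{if $p=2$}.
\end{align*}
In both cases, $a_1J_1+a_2J_2$ has rank at least $3$ for every $(a_1,a_2)\neq(0,0)$ in $\F_p^2$.\\

Let $A=\F_p^r$. The chosen bases define surjections $\pi_i:\Gamma_{F_i}\to A$, and hence linear forms $\lambda_i=\inv_{v_i}\circ\pi_i^*$ on $H^2(A,\F_p)$. Let $c_1,\dots,c_e$ be a basis of $C:=\ker\lambda_1\cap\ker\lambda_2$, and let
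\[1\to\F_p^e\to G\to A\to1\]
be the central extension of class $(c_1,\dots,c_e)$. A homomorphism $\pi$ from a profinite group to $A$ lifts to $G$ if and only if $\pi^*C=0$, so both $\pi_1$ and $\pi_2$ lift. Since the $c_j$ are linearly independent, every homomorphism $G\to\F_p$ factors through $A$. In other words, $\F_p^e$ is the Frattini subgroup of $G$, so the lifts are surjective and $G$ is preadmissible.\\

Suppose that $G$ is admissible. Let $\rho$ be as in Theorem \ref{thm schacher} and let $\pi:\Gamma_k\to A$ be its projection. As $G$ is not generated by two elements, Lemma \ref{lem liedahl} shows that $\rho$ is surjective on the decomposition groups at $v_1$ and $v_2$. For each place $v$, consider the linear form
\[\theta_v:H^2(A,\F_p)\to\F_p,\qquad c\mapsto\inv_v(\pi^*c).\]
It vanishes on $C$, so $\theta_v=a_1\lambda_1+a_2\lambda_2$ for some $a_1,a_2\in\F_p$. The bilinear form $(\chi,\chi')\mapsto\theta_v(\chi\cup\chi')$ on $H^1(A,\F_p)$ then has matrix $a_1J_1+a_2J_2$. For $v\nmid p$ its rank is at most $\dim H^1(k_v,\F_p)\leq2$, and therefore $\theta_v=0$. Global reciprocity now gives $\theta_{v_1}+\theta_{v_2}=0$.

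By \eqref{eq bockstein}, we have $\theta_{v_2}\circ\partial=0$ on $H^1(A,\F_p)$. On the other hand, the map $H^1(A,\F_p)\to H^1(F_1,\F_p)$ induced by $\pi$ is injective, and hence bijective for dimension reasons. So \eqref{eq bockstein} also gives $\theta_{v_1}\circ\partial\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm degree}]
Let $H$ be the nonabelian group of order $27$ and exponent $3$. By the theorem of Scholz and Reichardt \cite[\S2.1]{Serre}, there is a Galois extension $K/\Q$ with group $H$ in which every ramified prime is congruent to $1$ modulo $3$ and has its decomposition group equal to its inertia group. Thus $3$ is unramified and the decomposition group $D_p$ of every prime $p$ is cyclic, of order $1$ or $3$. The group $H$ has four conjugacy classes of noncentral subgroups of order $3$. Choose such a subgroup $H_0$ that is not conjugate to $D_3$, and let $k$ be its fixed field.

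Denote by $K_p$ the completion of $K$ at any of its places above $p$, of which there are at least nine. The places of $k$ above $p$ correspond to the orbits of $D_p$ on the nine points of $H/H_0$, and a free orbit corresponds to a place with completion $K_p$. A subgroup of order $3$ has three fixed points if it is conjugate to $H_0$, and none otherwise. Therefore:
\begin{itemize}\setlength{\itemsep}{0em}
\item for every $p$, at least two places of $k$ above $p$ have completion $K_p$;
\item all places of $k$ above $3$ have completion $K_3$.
\end{itemize}

Condition $(T_p)$ is the same over both fields. Indeed, for $p=3$ we have $\Delta_3=\Z_3^*$ for both. For $p\neq3$, the group $\Delta_p$ of $K$ is a subgroup of index $1$ or $3$ in that of $k$, and we may replace $(y,t)$ by $(y^3,t^3)$.\\

Let $G$ be admissible over $k$ and let $p$ be a prime divisor of $|G|$ for which $(T_p)$ fails. There is a $p$-full local homomorphism at some place $v\mid p$ of $k$. The degree $[K_p:k_v]$ is prime to $p$, so its restriction to $\Gamma_{K_p}$ is still $p$-full. Hence $G$ is preadmissible over $K$, and it is admissible over $K$ by Theorem \ref{thm galois}.

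Conversely, let $G$ be admissible over $K$ and let $p$ be a prime divisor of $|G|$ for which $(T_p)$ fails. There is a $p$-full homomorphism $\Gamma_{K_p}\to G$. We use it at two places of $k$ with completion $K_p$, and we take the trivial homomorphism at the other places above $p$. It remains to check \eqref{eq reciprocity} over $k$. As $k$ has odd degree, we have $U_p=0$ for odd $p$, while $M_2=\{\pm1\}$ and $\xi=2$. The class defined by any $\beta\in U_2$ is thus killed by $2$ and comes from $H^2(G,\Q^*)$. Its invariants at the two chosen places are therefore equal, and their sum is zero. So $(W_p)$ holds, and $G$ is admissible over $k$ by Theorem \ref{thm main}.
\end{proof}

\end{document}
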